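# Optimal field sizes for maximally recoverable local reconstruction codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximally recoverable codes with $g$ local groups of size $r$, $a$ local parities per group, $h$ heavy parities, and length $n=gr$. For $h\ge3$, the optimal field size was previously known only when $r=\Theta(\sqrt n)$.

When $a$ is a constant fraction of $r$, we improve the lower bound of Gopi, Guruswami and Yekhanin by a polynomial factor for $g=r^\gamma$ with any non-integer $\gamma>0$. For every fixed $h\ge3$, this determines the optimal field size to be $\Theta(r^h)$ throughout the range $r^{1-1/(h-1)}\le g\le r$.

For $h=3$ and any fixed $g\ge3$, we close the gap between $n^2$ and $n^3$ with an explicit construction over fields of size $O(n^2)$. We also prove the first superlinear lower bound for two local groups, and show that prime fields can be polynomially worse than extension fields.

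## 1. Introduction

Let $g\ge2$, $a\ge1$ and $r\ge a+h$. Put $n=gr$ and $b=r-a$. An *erasure pattern* is a tuple $E=(E_1,\dots,E_g)$ of subsets of $[r]$. Its *excess* is
$$\operatorname{ex}(E)=\sum_i\max\{|E_i|-a,0\}.$$

Let $\Sigma$ be an alphabet of size $q\ge2$. Let $C_1,\dots,C_g\subseteq\Sigma^r$ be MDS codes of size $q^{r-a}$, and put $\Pi=C_1\times\dots\times C_g$. A code $C\subseteq\Pi$ of size $q^{-h}|\Pi|$ is a *maximally recoverable local reconstruction code*, or *MR code*, if no two distinct codewords agree outside a pattern of excess at most $h$. For linear codes this is the usual definition [BHH, GHJY, GJX]. The central problem is to determine the least possible $q$.

### Previous results

**Constructions.** Guruswami, Jin and Xing [GJX] constructed MR codes from function fields. In most regimes the best bound now known is
$$q\le O(\max\{g,r\})^{\min\{h,r-a\}}. \tag{1}$$
It comes from skew polynomials and is due to Gopi and Guruswami [GG], following Martínez-Peñas and Kschischang [MK]. Cai, Miao, Schwartz and Tang [CMST] independently obtained exponent $h$. Better bounds are known for very small $r$ [LX], and when both $g$ and $a$ are small [DG]. Fields of size $O(n)$ suffice for $h\le2$ [BHH, GGY].

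For $h=3$ and fixed $g$, the best general bound was $O(n^3)$ [GGY]. In the special case $a=1$, a reduction in [GG] combined with known distance-five codes (see [YD]) gives $O(n^{7/3})$, and $O(n^2)$ if $g\le3$.

**Lower bounds.** For linear codes with $2\le h\le\min\{g,a+2\}$, Gopi, Guruswami and Yekhanin [GGY] proved
$$q=\Omega_h\bigl(g\,b^{h-1}\bigr). \tag{2}$$
They also proved bounds for smaller $a$ and $g$. They left open whether linear field size is possible when $g=2$ or $(g,h,a)=(3,4,1)$.

Bounds (1) and (2) match when $r,b=\Theta(\sqrt n)$. The 2026 survey [BG] lists this as the only case with $h\ge3$ in which the optimal field size is known.

### New results

**Theorem 1.** For all integers $h\ge3$ and $m\ge2$ there is $c>0$ with the following property. Suppose a linear MR code with $g\ge h$ exists over a field of size $q$ and characteristic $p$. Put $\kappa=\min\{a,r-a\}$. Then
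$$q\ge c\min\Bigl\{\kappa^{m+1},\ \bigl(g\kappa^{h-2}\bigr)^{m/(m-1)}\Bigr\} \tag{3}$$
and
$$q\ge c\,g\,\kappa^{h-2}\min\{\kappa^2,p\}. \tag{4}$$

Call the parameters *balanced* if $\alpha r\le a\le(1-\alpha)r$ for a fixed $\alpha>0$. Implied constants may depend on $\alpha$ and on other fixed parameters.

**Corollary 2.** Fix $h\ge3$, and consider linear MR codes with balanced parameters and $g\ge h$.

**(a)** If $r^{1-1/(h-1)}\le g\le r$, the optimal field size is $\Theta(r^h)$.

**(b)** Suppose $g=\Theta(r^\gamma)$, where $\gamma>0$ is fixed and has fractional part $\varphi\ne0$. Then
$$q=\Omega\bigl(g\,r^{h-1+\varepsilon}\bigr),\qquad \varepsilon=\min\Bigl\{1-\varphi,\ \frac{\varphi}{h-2+\lfloor\gamma\rfloor}\Bigr\}>0.$$

**(c)** Over prime fields, $q=\Omega(g\,r^h)$.

Part (a) shows that construction (1) is optimal on an interval of localities, and part (b) shows that (2) is usually not tight. At $g=r$, part (c) says that prime fields need size $\Omega(r^{h+1})$, although extension fields of size $O(r^h)$ suffice.

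For $h=3$, the second term of (3) is also attained.

**Theorem 3.** Let $q_0\ge g$ be a prime power, and let $q_0^s\ge r$. For every $a$, there is an explicit linear MR code with $h=3$ over the field of size $q_0^{2s+2}$.

In particular, one can always take $q\le16g^2n^2$ in characteristic two. If $g$ is a prime power and $r$ is a power of $g$, one can take $q=n^2$.

The last theorem covers two groups and nonlinear codes.

**Theorem 4.** Let $h\ge3$, $t=\min\{h,a+2\}$ and $N_t=\binom{b+t-2}{t-1}$.

**(a)** Every MR code with $g\ge h$, linear or not, has $q\ge\lfloor g/h\rfloor N_t/h$.

**(b)** Every MR code with $g\ge2$, linear or not, has $q^t\ge N_t\binom{b-h+t}{t-1}$. Hence $q=\Omega_h(b^{2-2/t})$, where $2-2/t\ge4/3$.

**(c)** Every linear MR code with $g\ge2$ has $q^{h-2}\ge\binom{a+h-1}{h-2}\binom{b-1}{h-2}$. Hence $q=\Omega_h(ab)$.

**Corollary 5.**

**(a)** For $h=3$, fixed $g\ge3$, and $1\le a\le(1-\alpha)r$, the optimal alphabet size is $\Theta(n^2)$. This holds both for linear codes and for arbitrary codes.

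**(b)** For $h=3$ and balanced parameters, the optimal field size is also $\Theta(n^2)$ when $g=2$. The same holds, uniformly in $g$ and $s$, when $g$ is a prime power and $r=g^s$ with $s\ge2$.

**(c)** For fixed $g\ge2$, $a\ge1$ and $h$, alphabets of size $O(n)$ suffice if and only if $h\le2$.

These results do not settle the case of constant $r$. They also leave open whether the exponent must grow with $h$ when $a=1$.

### Method

Bound (2) counts projective points determined by the local groups. We show that if a group determines few points, then some rational function that is a high power of Frobenius, composed with a map of low degree, has many fixed points in $\mathbb F_q$. Iterating this function restricts the possible values of $q$.

Our interpolation and contact-order steps adapt the argument in Lewko's proof of the Szemerédi–Trotter theorem in arbitrary fields [Le]; see also [MX]. His argument requires the degree to be less than the characteristic. We work in every dimension and characteristic, and obtain our bound from the inseparable case. All proofs of the theorems are self-contained.

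## 2. The geometry of a linear MR code

Let $h\ge3$ and $F=\mathbb F_q$. Write $C$ as the kernel of a surjective linear map $\operatorname{syn}:\Pi\to F^h$.

Let $C_i(S)$ be the space of words of $C_i$ supported in $S$. It has dimension $\max\{|S|-a,0\}$. Maximal recoverability says that $\operatorname{syn}$ is injective on $\bigoplus_i C_i(E_i)$ whenever $\operatorname{ex}(E)\le h$.

Put $V_i(S)=\operatorname{syn}(C_i(S))$. Counting dimensions in $C_i$ gives
$$V_i(S)+V_i(S')=V_i(S\cup S')\qquad\text{if }|S\cap S'|\ge a. \tag{5}$$

Group $i$ determines a set of points and a set of hyperplanes in $\mathbb P^{h-1}(F)$:
$$\mathcal P_i=\{V_i(S):|S|=a+1\},\qquad \mathcal H_i=\{V_i(T):|T|=a+h-1\}.$$
Different sets $S$ may give the same point. Any $h$ or fewer points taken from distinct groups are linearly independent.

**Lemma 6.**

**(a)** Each hyperplane of $\mathcal H_i$ contains $\binom{a+h-1}{h-2}$ distinct points of $\mathcal P_i$. No nonzero form of degree $a+1$ on that hyperplane, even over $\overline F$, vanishes at all of them.

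**(b)** Through each point $V_i(S)\in\mathcal P_i$ pass the $b-1$ lines $V_i(S\cup\{j\})$, $j\notin S$. Any $h-1$ of these lines span the whole space. Any $h-2$ span a member of $\mathcal H_i$, and these $\binom{b-1}{h-2}$ hyperplanes are distinct.

*Proof.* (a) Identify $V_i(T)$ with $C_i(T)$, which has dimension $h-1$. For each $(a+1)$-subset $S\subseteq T$, the point $V_i(S)$ is spanned by a word with support exactly $S$. The product of the coordinates in $S$ is nonzero at this point and vanishes at the points of all other such subsets.

Evaluation of forms of degree $a+1$ at these points is therefore surjective. The space of such forms has dimension $\binom{a+h-1}{h-2}$, which equals the number of points. So evaluation is also injective.

(b) This follows from (5). ∎

The next lemma is the random-hyperplane argument of [GGY].

**Lemma 7.** If $g\ge h$ and $N=\min_i|\mathcal P_i|$, then $q\ge\lfloor g/h\rfloor N/h$.

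*Proof.* Form $h$ disjoint blocks of $\lfloor g/h\rfloor$ groups. Each block supplies $M=\lfloor g/h\rfloor N$ distinct points.

A uniformly random linear form vanishes at each point with probability $1/q$, and these events are pairwise independent. By Chebyshev's inequality, the probability that it vanishes at no point of a given block is at most $(q-1)/M$.

A nonzero form cannot vanish at a point from every block. Thus
$$\frac{q-1}{q}\le1-q^{-h}\le\frac{h(q-1)}M.\qquad∎$$

## 3. Proof of Theorem 1

Fix a group with the least number $N$ of points, and drop its index. Put
$$D=h-1,\qquad k=\min\{a,b-h\},$$
and assume for now that $k\ge16$. Define
$$d=\Bigl\lceil \frac{2^{D-1}D!\,N}{k^{D-1}}\Bigr\rceil.$$
Lemma 6(a) gives $N\ge k^{D-1}/(D-1)!$, so $d=O_h(N/k^{D-1})$. By Lemma 7,
$$q=\Omega_h\bigl(g\,d\,k^{h-2}\bigr). \tag{6}$$

**Proposition 8.** Suppose $d\le k^2/(100D)$. Then there are a power $Q>k/16$ of $p$ and a nonconstant $\rho_0\in\overline F(z)$ such that $Q\deg\rho_0\le d$ and
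$$\rho_0(z)^Q=z$$
at $k/2$ or more points of $\mathbb P^1(F)$.

*Proof.* We work over $\overline F$. Choose a hyperplane at infinity that misses $\mathcal P$. Choose a point on it that lies on no member of $\mathcal H$, and make it the vertical direction.

In the resulting affine coordinates, every point of $\mathcal P$ has the form $(s,t)\in\overline F^{D-1}\times\overline F$. Every member of $\mathcal H$ has an equation
$$t+x_0\cdot s=y_0.$$
We call $x_0\in\overline F^{D-1}$ its *slope*.

**Step 1: interpolation.** Put $e=\lfloor k/2\rfloor$. Let $\mathcal V$ be the space of polynomials
$$G(x,s,t)=\widetilde G(x,\ t+x\cdot s,\ s),$$
where $\widetilde G(x,y,s)$ has total degree at most $d$ in $(x,y)$ and at most $e$ in $s$. Every $G\in\mathcal V$ has degree at most $d$ in $x$. Our choice of $d$ gives
$$\dim\mathcal V=\binom{d+D}{D}\binom{e+D-1}{D-1}>N\binom{d+D-1}{D-1}.$$
Hence some nonzero $G\in\mathcal V$ satisfies
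$$G(x,s_0,t_0)=0\ \text{ identically in }x,\quad\text{for every }(s_0,t_0)\in\mathcal P. \tag{7}$$
Choose such a $G$ of least total degree in $(s,t)$. By (7), this degree is positive.

Let $\pi\ge1$ be the largest power of $p$ for which
$$G(x,s,t)=G_0(x,s^\pi,t^\pi)$$
with $G_0$ a polynomial. Here powers of vectors are taken coordinatewise. Name the variables of $G_0$ as $(x,w,v)$. By maximality of $\pi$, at least one of the polynomials
$$(\partial_{w_i}G_0)(x,s^\pi,t^\pi),\qquad(\partial_vG_0)(x,s^\pi,t^\pi) \tag{8}$$
is nonzero.

All the polynomials (8) lie in $\mathcal V$. Indeed, translating $(s,t)$ by $(\sigma,\tau)$ replaces $\widetilde G(x,y,s)$ by $\widetilde G(x,y+\tau+\sigma\cdot x,s+\sigma)$, and this preserves both degree bounds. The polynomials (8) are the coefficients of $\sigma_i^\pi$ and $\tau^\pi$ in the translate of $G$.

They also have smaller degree in $(s,t)$ than $G$. By minimality, one of them violates (7). So there is a point $P_0=(s_0,t_0)\in\mathcal P$ for which the polynomials
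$$A_i(x)=(\partial_{w_i}G_0)(x,s_0^\pi,t_0^\pi),\qquad B(x)=(\partial_vG_0)(x,s_0^\pi,t_0^\pi)$$
are not all zero. Their degrees are at most $d$.

**Step 2: high-order vanishing.** Take a member $t+x_0\cdot s=y_0$ of $\mathcal H$, and expand
$$G(x_0+\eta,\ s,\ y_0-x_0\cdot s)=\widetilde G(x_0+\eta,\ y_0+\eta\cdot s,\ s)=\sum_\nu c_\nu(s)\eta^\nu.$$
The middle expression shows that $\deg c_\nu\le e+|\nu|$. The left expression shows that $c_\nu$ is a polynomial in $s^\pi$. It is therefore the $\pi$-th power of a polynomial of degree at most $(e+|\nu|)/\pi$.

By (7), $c_\nu$ vanishes at all points of $\mathcal P$ on this hyperplane. If $|\nu|\le\pi k/2$, then $(e+|\nu|)/\pi\le k\le a$, so Lemma 6(a) gives $c_\nu=0$. Consequently
$$G_0(x_0+\eta,\ w,\ y_0^\pi-x_0^\pi\cdot w)$$
has no terms of degree at most $\pi k/2$ in $\eta$.

If the hyperplane contains $P_0$, differentiate in $w_i$ and set $w=s_0^\pi$. We conclude that
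$$A_i(x)-x_{0,i}^\pi B(x)\quad\text{vanishes at }x_0\text{ to order greater than }\pi k/2. \tag{9}$$
This holds for every $i$ and for the slope $x_0$ of every member of $\mathcal H$ through $P_0$.

**Step 3: reduction to one variable.** Let $(\sigma_j,\tau_j)$ be the directions of the $b-1$ lines through $P_0$ from Lemma 6(b). The hyperplane through $P_0$ with slope $x$ contains line $j$ exactly when
$$L_j(x):=\tau_j+\sigma_j\cdot x=0.$$
By Lemma 6(b), any $D$ of the affine functions $L_j$ are linearly independent. Any $D-1$ of them have exactly one common zero, which is the slope of a member of $\mathcal H$ through $P_0$.

It follows that on a flat cut out by at most $D-2$ of the $L_j$, the remaining $L_j$ are nonconstant and pairwise nonproportional. There are always at least $b-D+1\ge k$ remaining functions.

Let $E(x)$ be any nonzero polynomial of degree at most $d$. Some $L_j$ divides $E$ to order at most $d/k$. Divide out that exact power and restrict to $L_j=0$; the result is nonzero. Perform this operation $D-2$ times in total, each time with a function not yet used.

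Call the chosen functions $u=(u_1,\dots,u_{D-2})$. They cut out a line $\lambda$. Choose a coordinate $z=x_i$ that is nonconstant on $\lambda$. In the affine coordinates $(u,z)$, we have found a monomial $u^\nu$ with
$$|\nu|\le(D-2)d/k\le k/4$$
whose coefficient in $E$ is a nonzero polynomial in $z$. When $D=2$, no operation is needed.

The unused $L_j$ cut out at least $k$ distinct points on $\lambda$, and (9) holds at each. Let $z_1,\dots,z_k$ be the $z$-coordinates of $k$ of them.

We claim that $B\ne0$. Otherwise, apply the procedure to a nonzero $E=A_{i'}$. By (9), the resulting polynomial in $z$ has $k$ zeros of order at least $k/4$. This is impossible because $d<k^2/4$.

Now apply the procedure to $E=B$, with $z=x_i$. Let $A^*(z)$ and $B^*(z)$ be the coefficients of $u^\nu$ in $A_i$ and $B$. Both have degree at most $d$, and $B^*\ne0$. By (9),
$$\operatorname{ord}_{z_j}\bigl(A^*-z_j^\pi B^*\bigr)\ge\pi k/4\qquad(1\le j\le k).$$

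**Step 4: inseparability.** The polynomial $B^*$ vanishes to order greater than $k/8$ at no more than $8d/k\le k/2$ points. Discard those points. At each of the at least $k/2$ remaining $z_j$, the function $\rho_1=A^*/B^*$ satisfies
$$\operatorname{ord}_{z_j}(\rho_1-z_j^\pi)\ge\pi k/8. \tag{10}$$
The values $z_j^\pi$ are distinct, so $\rho_1$ is nonconstant.

Write $\rho_1=\rho_0^{Q_1}$, where $Q_1\ge1$ is a power of $p$ and $\rho_0'\ne0$. Then $\deg\rho_0\le d/Q_1$. By (10), $\rho_0-\rho_0(z_j)$ vanishes at $z_j$ to order at least $\pi k/(8Q_1)$.

Suppose $Q_1\le\pi k/16$. Then this order is at least two, so $\rho_0'$ vanishes at each remaining $z_j$ to order at least $\pi k/(16Q_1)$. The numerator of $\rho_0'$ has degree at most $2d/Q_1$. Therefore
$$\frac k2\cdot\frac{\pi k}{16Q_1}\le\frac{2d}{Q_1}.$$
This gives $d\ge k^2/64$, a contradiction.

Hence $Q=Q_1/\pi$ is a power of $p$ greater than $k/16$. The map $\rho_0^Q$ has degree at most $d$, and by (10) it fixes every remaining $z_j$.

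Finally, $z$ is a projective coordinate on the pencil of hyperplanes containing $P_0$ and the $D-2$ chosen lines. This pencil is defined over $F$, and so are its members corresponding to the $z_j$. A Möbius change of coordinate therefore puts all the $z_j$ in $\mathbb P^1(F)$. Conjugation by a Möbius map over $\overline F$ preserves both the degree and the property of being a $Q$-th power. ∎

We next iterate the map.

**Lemma 9.** Let $Q$ be a power of $p$, and let $\rho=\rho_0^Q\in\overline F(z)$ be nonconstant. Suppose $\rho$ fixes $M$ points of $\mathbb P^1(\mathbb F_q)$. Then for every $m\ge1$,
$$q\le(\deg\rho)^m\qquad\text{or}\qquad q\ge\tfrac12MQ^m.$$

*Proof.* Put $\delta=\deg\rho_0$. Since $\overline F$ is perfect, the $m$-th iterate of $\rho$ has the form $\psi^{Q^m}$, where $\deg\psi=\delta^m$.

Suppose $q>(Q\delta)^m$. Then $w=q/Q^m$ is a power of $p$ exceeding $\delta^m$. At each of the $M$ fixed points,
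$$\psi(z)^{Q^m}=z=z^q=(z^w)^{Q^m},$$
so $\psi(z)=z^w$. The maps $\psi$ and $z^w$ have different degrees, so they are distinct and agree at no more than $\delta^m+w$ points. Thus $M\le2w$. ∎

**Proof of Theorem 1.** If $\kappa<2h+32$, Lemma 7 proves both bounds for sufficiently small $c$. Otherwise $k\ge\kappa/2\ge16$, and it suffices to prove them with $k$ in place of $\kappa$.

Suppose first that $d>k^2/(100D)$. Then (6) gives $q=\Omega(gk^h)$, which proves (4). It also proves (3): either $gk^h\ge k^{m+1}$, or $gk^{h-2}<k^{m-1}$ and hence $(gk^{h-2})^{m/(m-1)}\le gk^{h-1}$.

Otherwise Proposition 8 applies. Since $Q>1$, we have $p\le Q\le d$, so (6) gives (4). By Lemma 9,
$$q\le d^m\qquad\text{or}\qquad q\ge\frac k4\Bigl(\frac k{16}\Bigr)^m.$$
The second alternative gives (3) directly. In the first, (6) gives $q=\Omega(gk^{h-2}q^{1/m})$, which rearranges to (3). ∎

**Proof of Corollary 2.** Here $\kappa=\Theta(r)$. Taking $m=h-1$ in (3) gives
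$$q=\Omega\bigl(\min\{r^h,\ g^{(h-1)/(h-2)}r^{h-1}\}\bigr).$$
Together with (1), this proves (a). For (b), take $m=h-1+\lfloor\gamma\rfloor$.

For (c), put $q=p$ in (4). If $p\ge\kappa^2$, we are done. Otherwise $cg\kappa^{h-2}\le1$, so $g$ and $r$ are bounded and the claim is trivial. ∎

## 4. The construction: proof of Theorem 3

Take the fields
$$K_0=\mathbb F_{q_0}\ \subset\ K=\mathbb F_{q_0^{s+1}}\ \subset\ F=K(\theta),\qquad[F:K]=2.$$
Fix a $K_0$-linear map $\tau:K\to K_0$ with $\tau(1)=1$. Its kernel has $q_0^s\ge r$ elements. Choose distinct $x_1,\dots,x_r\in\ker\tau$ and distinct $\gamma_1,\dots,\gamma_g\in K_0$.

Give coordinate $j$ of group $i$ the local parity-check column $(1,x_j,\dots,x_j^{a-1})^T$ and the heavy parity-check column
$$\bigl(x_j^a,\quad x_j^{a+1}+\gamma_i^2x_j^a,\quad x_j^{a+2}+\theta\gamma_ix_j^a\bigr)^T.$$
The local codes are MDS. The use of $\tau$ to lift a parabola from a subfield is inspired by the arcs of Korchmáros and Mazzocca [KM].

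For $|S|=a+1$, define a word $c_S$ supported on $S$ by
$$c_S(j)=\prod_{l\in S\setminus\{j\}}(x_j-x_l)^{-1}.$$
By Lagrange interpolation, $\sum_{j\in S}c_S(j)f(x_j)$ is the coefficient of $X^a$ in the remainder of $f$ modulo $\prod_{l\in S}(X-x_l)$. So $c_S$ satisfies the local checks. In group $i$ its heavy syndrome is
$$(1,\ u,\ v+\theta\gamma_i),\qquad u=\gamma_i^2+\sum_{l\in S}x_l,\quad v\in K. \tag{11}$$
In particular, $\tau(u)=\gamma_i^2$.

Let $E$ have excess three. In each group with $|E_i|>a$, fix an $a$-subset $T_i\subset E_i$. The words $c_{T_i\cup\{j\}}$, for $j\in E_i\setminus T_i$, form a basis of $C_i(E_i)$. This gives three words in total. We must show that their syndromes are independent.

*Case 1: all three lie in one group.* The local and heavy checks on that group span the evaluations of all polynomials of degree at most $a+2$. They have full rank on any $a+3$ coordinates.

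In the other cases, let the words lie in groups $i_1,i_2,i_3$. By (11), the determinant of their syndromes is $\Delta_0+\theta\Delta$, where $\Delta_0\in K$ and
$$\Delta=\det\begin{pmatrix}1&u_1&\gamma_{i_1}\\1&u_2&\gamma_{i_2}\\1&u_3&\gamma_{i_3}\end{pmatrix}\in K.$$
It suffices to show that $\Delta\ne0$.

*Case 2: $i_1=i_2\ne i_3$.* Here $\Delta=(u_2-u_1)(\gamma_{i_3}-\gamma_{i_1})$. The first factor is a difference of two distinct $x_j$, so $\Delta\ne0$.

*Case 3: the groups are distinct.* The first and third columns have entries in $K_0$. Hence $\tau(\Delta)$ is the determinant with rows $(1,\gamma_{i_l}^2,\gamma_{i_l})$. Up to sign, this is a nonzero Vandermonde determinant.

Thus the syndrome map is surjective and the code is MR. If $q_0$ is the least power of two with $q_0\ge g$, and $s$ is minimal, then $q\le q_0^4r^2\le16g^2n^2$. If $q_0=g$ and $r=g^s$, then $q=n^2$. ∎

## 5. Two groups and nonlinear codes: proof of Theorem 4

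For (a) and (b), we replace random hyperplanes by averaging operators. The following setup also applies when the groups have different lengths and local redundancies, including redundancy zero.

Work in $\mathbb R^\Pi$ with the standard inner product. For a pattern $E$, let $P_E$ average over the words of $\Pi$ that agree outside $E$. It is an orthogonal projection, and each averaging class has size $q^{\operatorname{ex}(E)}$. Operators on disjoint sets of groups commute, and their product is the operator of the combined pattern.

Put $\phi=\mathbf 1_C/\sqrt{|C|}$, and let $\psi$ be its component orthogonal to the constants. The constant component has squared norm $q^{-h}$.

If $\operatorname{ex}(E\cup E')\le h$, the $E$-class of one codeword cannot meet the $E'$-class of another. The two classes of the same codeword meet in its $(E\cap E')$-class. Therefore
$$\langle P_E\phi,P_{E'}\phi\rangle=q^{\operatorname{ex}(E\cap E')-\operatorname{ex}(E)-\operatorname{ex}(E')}. \tag{12}$$
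In particular, $\|P_E\psi\|^2=q^{-\operatorname{ex}(E)}-q^{-h}$ when $\operatorname{ex}(E)\le h$. It follows that
$$P_E\psi=0\qquad\text{whenever }\operatorname{ex}(E)\ge h. \tag{13}$$

In one group, take all $(a+1)$-sets containing a fixed set of size $a+2-t$. There are $N_t$ of them. Any two distinct ones have a union of excess at most $t$ and an intersection of excess zero. The same is true of two such sets from different groups.

For a family of $M$ such sets, put $X=\frac qM\sum_SP_S$. Expanding with (12) gives $\|(I-X)\phi\|^2=(q-1)/M$. Let $R$ be the orthogonal projection onto $\ker X$. Since $X\mathbf 1=q\mathbf 1$, the projection $R$ kills constants. Hence $R\psi=R(I-X)\phi$, and
$$\|R\psi\|^2\le(q-1)/M. \tag{14}$$

**Proof of (a).** Form $h$ disjoint blocks of $\lfloor g/h\rfloor$ groups. They give commuting symmetric operators $X_1,\dots,X_h$, each with $M=\lfloor g/h\rfloor N_t$. By (13), $X_1\cdots X_h\psi=0$. Simultaneous diagonalization and (14) give
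$$1-q^{-h}=\|\psi\|^2\le\sum_{i=1}^h\|R_i\psi\|^2\le h(q-1)/M.$$
Thus $q\ge M/h$. ∎

**Proof of (b).** Delete $a+h-t$ coordinates from group 2. The deleted set has excess $h-t$, so deletion is injective on $C$. The second local code becomes the full space $\Sigma^{b-h+t}$, and $|\Pi|$ is divided by $q^{h-t}$.

The new code is MR with $t$ heavy parities and local redundancy zero in group 2. Apply the setup above to this code. Define $X$ and $R$ from group 1, with $M=N_t$.

Consider the vectors $P_T\psi$, where $T$ ranges over the $(t-1)$-subsets of group 2. Each lies in $\ker X$ by (13), and
$$\langle\psi,P_T\psi\rangle=\|P_T\psi\|^2=(q-1)q^{-t}.$$
Because the second local code is a full space, $P_TP_{T'}=P_{T\cup T'}$. So (13) also shows that these vectors are pairwise orthogonal. Bessel's inequality and (14) give
$$\binom{b-h+t}{t-1}\frac{q-1}{q^t}\le\|R\psi\|^2\le\frac{q-1}{N_t}.\qquad∎$$

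**Proof of (c).** We use interlacing, in the spirit of Haemers [Ha]. The point–hyperplane incidence matrix $A$ of $\mathbb P^{h-1}(\mathbb F_q)$ satisfies $AA^T=q^{h-2}I+\lambda J$, where $\lambda>0$ and $J$ is the all-ones matrix. Its second singular value is therefore $q^{(h-2)/2}$.

By maximal recoverability, no point of $\mathcal P_1$ lies on a member of $\mathcal H_2$, and no point of $\mathcal P_2$ lies on a member of $\mathcal H_1$. With Lemma 6, this implies that $\mathcal P_1\cap\mathcal P_2$ and $\mathcal H_1\cap\mathcal H_2$ are empty. The submatrix on rows $\mathcal P_1\cup\mathcal P_2$ and columns $\mathcal H_1\cup\mathcal H_2$ is thus block diagonal.

Each block has row sums at least $\binom{b-1}{h-2}$ and column sums at least $\binom{a+h-1}{h-2}$. Testing against all-ones vectors shows that its squared norm is at least the product of these numbers. So the squared second singular value of the submatrix is at least that product. Deleting rows and columns cannot increase a singular value, which proves (c). ∎

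**Proof of Corollary 5.** Theorem 3 gives the upper bounds in (a) and (b). The lower bound in (a) is Theorem 4(a).

For (b), use Theorem 4(c) when $g=2$. When $g\ge3$, take $m=2$ in (3). This gives $q=\Omega(\min\{r^3,n^2\})$, which is $\Omega(n^2)$ because $r\ge g^2$.

Part (c) follows from Theorem 4(b) and the constructions for $h\le2$ in [BHH, GGY]. ∎
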